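\documentclass[11pt,preprint]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\sm}{\setminus}

\begin{document}

\begin{frontmatter}

\title{Constructive Characterisations of Circuits in the Simple $(k,l)$-sparsity Matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the circuits of the simple $(k,l)$-sparsity matroid constructively, for all $k\geq 2$ and $0\leq l<2k$. They are exactly the graphs generated from finitely many base graphs by Henneberg $2$ moves and one join operation. Both operations increase the number of vertices and always take simple circuits to simple circuits. The proof shows, with no connectivity hypothesis, that a linear number of the vertices of a large circuit are admissible for a generalised Henneberg reduction. When $l=k$ we also give a construction from a single base graph. Earlier constructions through simple circuits treat $k=2$ and $l=1,2,3$.
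\end{abstract}

\end{frontmatter}

\section{Introduction}

Fix integers $k\geq 2$ and $0\leq l<2k$. Given a simple graph $G=(V,E)$ and $X\subseteq V$, let $i(X)$ be the number of edges induced by $X$ and put $f(X)=k|X|-i(X)$. We call $G$ \emph{sparse} if $f(X)\geq l$ whenever $|X|\geq 2$. The sparse subgraphs of a complete graph give the independent sets of a matroid $M^*(k,l)$, see \cite{LS}. By a \emph{circuit} we mean a graph induced by a circuit of this matroid. Thus $G$ is a circuit if $|V|\geq 3$, $f(V)=l-1$ and $f(X)\geq l$ for all $X\subsetneq V$ with $|X|\geq 2$.

Berg and Jord\'an \cite{BJ} constructed the circuits of $M^*(2,3)$ from $K_4$ by Henneberg $2$ moves and $2$-sums. Nixon \cite{Nix} constructed the circuits of $M^*(2,2)$ from three base graphs by Henneberg $2$ moves and three join operations. Jackson and Nixon \cite{JN} gave a second construction of that class, with two base graphs and two operations, one of which need not preserve circuits. It was extended to graphs with a connected matroid in \cite{DHN}. McCourt and Nixon \cite{MN} treated $M^*(2,1)$, using eleven base graphs and several sums. If parallel edges are allowed along the way then the case $l=k$ is covered by a theorem of Frank and Szeg\H{o} \cite{FS}. We know of no construction through simple circuits for any $k\geq 3$, or for $(k,l)=(2,0)$.

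In this paper we treat all pairs $(k,l)$ together. Let $1\leq j\leq k$ and let $a_1v_1,\dots,a_jv_j$ be distinct edges of a graph, where $a_1,\dots,a_j$ are distinct. An \emph{extension} deletes these edges and adds a new vertex $u$ adjacent to $a_1,\dots,a_j$ and to exactly $k$ other vertices. We call $v_1,\dots,v_j$ the \emph{anchors}. If the anchors all coincide then the extension is a \emph{split}. If the deleted edges are disjoint and $u$ is adjacent to every anchor then it is the familiar \emph{Henneberg move}, and for $j=1$ the \emph{Henneberg $2$ move}.

A vertex $u$ of a circuit $G$ is \emph{admissible} if $G$ is an extension of a circuit with new vertex $u$. Such a vertex has degree at most $2k$. Put $M=5\cdot 10^4\,k^5\,4^k$.

\begin{thm}\label{thm:adm}
Let $G$ be a circuit in $M^*(k,l)$ with $n$ vertices.
\begin{enumerate}
\item If $n\geq M$ then $G$ has at least $n/(26k)$ admissible vertices.
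\item If $l\leq k$ and $n>65k^3$ then $G$ is a split of a circuit.
\end{enumerate}
\end{thm}

An extension of a circuit need not be a circuit, and so we introduce a join. Suppose that $G$ is an extension of $G_0$ with anchors $v_1,\dots,v_j$ and that, for $1\leq i\leq j$, $G$ is also an extension of $G_i$ with new vertex $v_i$. Then $G$ is a \emph{join} of $G_0,G_1,\dots,G_j$. The join is \emph{binary} if all these extensions are splits and $G_1=\dots=G_j$. Recognising a join involves no sparsity test, only a comparison of edge sets.

A \emph{base graph} is a circuit with at most $N$ vertices, where $N=65k^3$ if $l\leq k$ and $N=26kM$ otherwise. Our main result is the following.

\begin{thm}\label{thm:main}
Let $k\geq 2$ and $0\leq l<2k$. The following are equivalent for a graph $G$:
\begin{enumerate}
\item[$(1)$] $G$ is a circuit in $M^*(k,l)$,
\item[$(2)$] $G$ can be generated from base graphs by Henneberg $2$ moves and joins,
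\item[$(3)$] $G$ can be obtained from a base graph by a sequence of extensions, after each of which the deletion of any one anchor leaves a sparse graph.
\end{enumerate}
If $l\leq k$ then binary joins suffice in $(2)$ and splits suffice in $(3)$.
\end{thm}

When $l=k$ we can start from one explicit graph, provided some steps may decrease the number of vertices. Let $B_k$ be $K_{2k}$ together with a further vertex of degree $k+1$, so that $B_2=K_5\sm e$. A \emph{vertex-to-$K_{2k}$ move} replaces a vertex $x$ by a copy $Q$ of $K_{2k}$ and reattaches each edge at $x$ to a vertex of $Q$, using at least two vertices of $Q$. Its inverse is a \emph{$K_{2k}$-contraction}, which we allow only when the result is simple.

\begin{thm}\label{thm:kk}
A graph is a circuit in $M^*(k,k)$ if and only if it can be obtained from $B_k$ by Henneberg moves, vertex-to-$K_{2k}$ moves and $K_{2k}$-contractions.
\end{thm}

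In the case studied in \cite{Nix,JN}, one base graph and one increasing move are enough.

\begin{thm}\label{thm:22}
A graph is a circuit in $M^*(2,2)$ if and only if it can be obtained from $K_5\sm e$ by a sequence of splits with $j=1$, after each of which the deletion of the anchor leaves a sparse graph.
\end{thm}

\subsection{Outline}

Section \ref{sec:adm} contains the proof of Theorem \ref{thm:adm}. We orient the circuit towards a root and use the dominator tree to find many vertices which can be reduced as far as the sets containing the root are concerned. We then choose anchors so as to preserve simplicity and to deal with the remaining sets. Section \ref{sec:join} determines when our operations preserve circuits, and Section \ref{sec:rec} proves the three characterisations.

\subsection{Comparing Constructions}

The joins in \cite{BJ,Nix,MN} glue two circuits over a small cut. The graphs in our join overlap in all but a few vertices, so Theorem \ref{thm:main} covers more matroids but does not formally contain those results. The idea of combining overlapping circuits is due to Mali\'c and Streinu \cite{MS}, who built the circuits of $M^*(2,3)$ by combinatorial resultants. A resultant of circuits need not be a circuit, whereas a join always is. As in \cite{MS}, the tree recording a construction by joins may be exponentially large. The sequence in $(3)$ has linear length.

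For $k=2$, a split in which $u$ is adjacent to the anchor is a generalised vertex split in the sense of \cite{JN}. Our splits drop the adjacency but move at most $k$ edges. The vertex-to-$K_4$ move is used in \cite{NO}, and \cite[Section 1.2]{Nix} raises the possibility of using it for circuits. Theorem \ref{thm:kk} does so for every $k$. That theorem and Theorem \ref{thm:22} are short deductions from \cite{FS}; the proofs of Theorems \ref{thm:adm} and \ref{thm:main} do not use \cite{FS}.

Orientations are a standard tool for sparse graphs \cite{FS,LS}, and the uncrossing of critical sets follows \cite{BJ,Nix}. The related problem of adding arbitrary edges to make a graph redundant is studied in \cite{KM}.

\subsection{Preliminaries}

Graphs are simple; loops and parallel edges occur only in multigraphs. We write $d(x)$ for the degree of $x$, $N(x)$ for its neighbour set and $d(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. A subscript indicates the graph when necessary. Counting edges gives
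\begin{equation}\label{eq:sub}
f(X)+f(Y)=f(X\cup Y)+f(X\cap Y)+d(X\sm Y,Y\sm X),
\end{equation}
and simplicity gives
\begin{equation}\label{eq:simple}
f(X)\geq \tfrac12|X|(2k+1-|X|).
\end{equation}

A set $X$ with $|X|\geq 2$ is \emph{critical} if $f(X)=l$. Suppose that $X$ is critical and induces a sparse graph. If $|X|=2$ then $X$ induces an edge, as $l<2k$. If $|X|\geq 3$ then each $x\in X$ has at least $k$ neighbours in $X$, as $f(X-x)\geq l$.

In a circuit $f(V-x)=l-1-k+d(x)\geq l$, so the minimum degree is at least $k+1$. A \emph{node} is a vertex of degree $k+1$, and a vertex is \emph{low} if its degree is at most $2k$. A \emph{Henneberg vertex} of a circuit $G$ is the new vertex of a Henneberg $2$ move taking some circuit to $G$. Since $\sum_x(d(x)-k-1)\leq (k-1)n+2$ and each vertex that is not low contributes at least $k$, a circuit on $n$ vertices has at least $(n-2)/k$ low vertices.

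\section{Admissible Vertices}\label{sec:adm}

Throughout this section $G=(V,E)$ is a circuit on $n$ vertices.

\subsection{Rooted Orientations}

A \emph{root} is a set $R$ consisting of the two ends of an edge or, if $l\leq k$, of a single vertex. In both cases $f(X)\geq l$ whenever $R\subseteq X\subsetneq V$. In an orientation of $G$, let $\rho(X)$ be the number of arcs entering $X$ and let $N^+(x)$ be the set of out-neighbours of $x$. Paths in an orientation are directed.

\begin{lem}\label{lem:orient}
Let $R$ be a root. Then $G$ has an orientation $D$ such that
\begin{enumerate}
\item all in-degrees lie between $1$ and $k+1$, and equal $k$ outside $R$,
\item $\rho(X)\leq f(X)+1$ for all $X\subseteq V$, and
\item $\rho(X)=f(X)-l+1$ for all $X\supseteq R$.
\end{enumerate}
Moreover every vertex has a path to $R$ in $D$.
\end{lem}

\begin{proof}
Put $m(x)=k$ for $x\notin R$. If $R=\{r\}$ put $m(r)=k-l+1$. If $R=\{r,s\}$ put $m(r)=k-\lceil (l-1)/2\rceil$ and $m(s)=k-\lfloor (l-1)/2\rfloor$. Hakimi's theorem \cite{Hak} states that there is an orientation with in-degrees $m$ if and only if $m(V)=|E|$ and $i(X)\leq m(X)$ for all $X$. These conditions hold, because $m\geq 1$ and $m(X)\geq k|X|-l$. The three properties follow from $\rho(X)=m(X)-i(X)$. The set of vertices with a path to $R$ contains $R$ and has no entering arc, so it equals $V$ by property 3.
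\end{proof}

Let $u\notin R$ be low and let $A\subseteq N(u)$ with $|A|=d(u)-k$. We say that $(u,A)$ is \emph{$R$-safe} if
\[ f(X)\geq l+|A\cap X| \quad\mbox{whenever } R\subseteq X\subsetneq V-u. \]

\begin{lem}\label{lem:safe}
Let $D$ be as in Lemma \ref{lem:orient} and let $u\notin R$ be low. If every vertex of $D-u$ has a path to $R$ in $D-u$, then $(u,N^+(u))$ is $R$-safe.
\end{lem}

\begin{proof}
We have $|N^+(u)|=d(u)-k$. If $R\subseteq X\subsetneq V-u$ then some arc of $D-u$ enters $X$. Hence $f(X)-l+1=\rho(X)\geq |N^+(u)\cap X|+1$.
\end{proof}

The next lemma is where simplicity works in our favour.

\begin{lem}\label{lem:exit}
Let $D$ be as in Lemma \ref{lem:orient} and let $\emptyset\neq Z\subseteq V\sm R$. Suppose that the arcs leaving $Z$ have at most two distinct heads, neither of them in $R$. Then $Z$ contains a low vertex.
\end{lem}

\begin{proof}
Suppose not, and let $\delta$ be the number of arcs leaving $Z$. Every vertex of $Z$ has out-degree at least $k+1$, so $i(Z)+\delta\geq (k+1)|Z|$. Therefore
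\[ |Z|+f(Z)\leq\delta\leq\min\{2|Z|,2k\}. \]
As $f(Z)=\rho(Z)\geq 0$ we have $|Z|\leq 2k$. Now (\ref{eq:simple}) gives $f(Z)\geq k$, and so $|Z|\leq k$. A second use of (\ref{eq:simple}) gives $f(Z)\geq \frac12(k+1)|Z|>|Z|$, a contradiction.
\end{proof}

\subsection{Finding Safe Pairs}

In this subsection we fix a root $R$ and an orientation $D$ as in Lemma \ref{lem:orient}. For distinct $x,z\notin R$, we say that $x$ \emph{dominates} $z$ if every path from $z$ to $R$ contains $x$. It is standard that domination is a strict partial order in which the vertices dominating any given vertex form a chain, see \cite{LT}. Let $W(x)$ be the set of vertices dominated by $x$ and let $W[x]=W(x)+x$.

Every arc leaving $W(x)$ has head $x$. Consequently each vertex of $W(x)$ has a path to $x$ inside $W[x]$. Also a path to $R$ which starts at $x$, or which avoids $x$, is disjoint from $W(x)$.

Let $L$ be the set of low vertices outside $R$. Make $L$ into a rooted forest by taking the \emph{parent} of a vertex to be its nearest low dominator, if it has one. By Lemma \ref{lem:exit}, if $x\in L$ has no child then $W(x)=\emptyset$.

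Call $x\in L$ \emph{plain} if it has exactly one child $x'$. In this case the set $B(x)=W(x)\sm W[x']$ contains no low vertex. Moreover
\begin{equation}\label{eq:reach}
\mbox{every vertex of $W(x)$ has a path to $x'$ inside $W(x)$.}
\end{equation}
Indeed, the vertices reachable in $D-x$ from a given vertex of $W(x)$ all lie in $W(x)$. By Lemma \ref{lem:exit} one of them is low, and hence lies in $W[x']$.

We call $x\in L$ \emph{free} if either it has no child, or it is plain and has an out-neighbour $b\notin W(x)$ such that $D-x$ contains a path from $b$ to $R$ and a path from $b$ to $W(x)$ which meet only in $b$.

\begin{lem}\label{lem:free}
There are sets $A_x$, one for each free vertex $x$, such that $(x,A_x)$ is $R$-safe and no vertex belongs to more than $k+2$ of the sets.
\end{lem}

\begin{proof}
If $x$ has no child then $W(x)=\emptyset$, and we take $A_x=N^+(x)$ by Lemma \ref{lem:safe}.

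Otherwise let $P$ and $Q$ be the paths from $b$ to $R$ and to $W(x)$ respectively, with $Q$ stopped at its first vertex $y$ in $W(x)$. Take a path inside $W[x]$ from the child of $x$ to $x$, and let $p_x$ be its penultimate vertex. By (\ref{eq:reach}) every vertex of $W(x)$ has a path to $p_x$ inside $W(x)$. The arc $xb$, the path $Q$, such a path from $y$ to $p_x$ and the arc $p_xx$ form a directed cycle $C$. It meets $P$ only in $b$.

Reverse $C$. The new orientation $D'$ has the same in-degrees as $D$. In $D'-x$, each vertex of $C-x$ reaches $b$ along the reversed cycle and then reaches $R$ along $P$. Any other vertex has a path in $D-x$ to $R$ or to $p_x$, and this path survives in $D'$ until it first meets $C$. So Lemma \ref{lem:safe} applies to $D'$, and we take $A_x=N^+(x)-b+p_x$.

A vertex is an out-neighbour in $D$ of at most $k+1$ vertices. It remains to see that the vertices $p_x$ are distinct. If $p_x=p_z$ with $x\neq z$ then both $x$ and $z$ dominate this vertex, so we may assume that $x$ dominates $z$. Then the arc $p_xx$ leaves $W(z)$ and its head is not $z$, which is impossible.
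\end{proof}

The following two lemmas deal with long unbranched paths in the forest.

\begin{lem}\label{lem:triple}
Let $w,x,y$ be plain, with $x$ the child of $w$ and $y$ the child of $x$. If neither $x$ nor $y$ is free then $N^+(x)=\{w\}$.
\end{lem}

\begin{proof}
We first show that $x$ has no out-neighbour $b\in B(w)$. Suppose it does. Form a digraph on $B(w)\cup\{w,t\}$, where $t$ is a new vertex, by keeping the arcs from $B(w)$ to $B(w)+w$ and redirecting to $t$ the arcs from $B(w)$ to $W(x)$.

Suppose this digraph has paths from $b$ to $w$ and from $b$ to $t$ meeting only in $b$. Continuing the first along a path from $w$ to $R$, which avoids $W(w)$, shows that $x$ is free. Hence, by Menger's theorem, a single vertex $c\neq b$ meets all paths from $b$ to $\{w,t\}$. Since $x$ does not dominate $b$, there is a path from $b$ to $w$ avoiding $t$, and so $c\neq t$. The vertices reachable from $b$ without using $c$ form a subset of $B(w)$, and every arc of $D$ leaving this subset has head $c$ or $x$. This contradicts Lemma \ref{lem:exit}.

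The same argument shows that $y$ has no out-neighbour in $B(x)$. Considering the first arcs of paths from $x$ and $y$ to $R$, we see that $xw$ and $yx$ are arcs of $D$.

Suppose that $x$ has an out-neighbour $z\neq w$. Then $z\in W(x)$, and $z\neq y$ since $G$ is simple. We claim that there is a path from $z$ to $W(y)$ inside $W(x)-y$. This is trivial if $z\in W(y)$. Otherwise $z\in B(x)$, and we consider the set of vertices reachable from $z$ inside $B(x)$. By Lemma \ref{lem:exit} some arc leaving it has its head outside $\{x,y\}$, and hence in $W(y)$. This proves the claim.

So there is a path from $x$ to $W(y)$ inside $W[x]-y$. It meets any path from $x$ to $R$ only in $x$. Thus $y$ is free, with $b=x$, a contradiction.
\end{proof}

\begin{lem}\label{lem:six}
Let $x_0,\dots,x_5$ be plain, with $x_i$ the child of $x_{i-1}$ for $1\leq i\leq 5$. Then one of these vertices is free or is a Henneberg vertex.
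\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{lem:triple}, $N^+(x_i)=\{x_{i-1}\}$ for $1\leq i\leq 4$. So $x_1,\dots,x_4$ are nodes and $x_1x_3,x_2x_4\notin E$.

Let $i\in\{2,3\}$. We have $f(V-x_i)=l$, but $G-x_i+x_{i-1}x_{i+1}$ is not a circuit. Hence there is a critical set $X_i\subsetneq V-x_i$ containing $x_{i-1}$ and $x_{i+1}$. These two vertices are non-adjacent, so $|X_i|\geq 3$. They are nodes, so all their neighbours other than $x_i$ belong to $X_i$.

It follows that $x_1,x_4\in X_2\cap X_3$, and thus $f(X_2\cap X_3)\geq l$. The edge $x_3x_2$ joins $X_2\sm X_3$ to $X_3\sm X_2$. By (\ref{eq:sub}), $X_2\cup X_3=V$ and there is no other such edge. As $R$ is a vertex or an edge, and contains neither $x_2$ nor $x_3$, we have $R\subseteq X_i$ for some $i\in\{2,3\}$.

Now $\rho(X_i)=1$, so $x_ix_{i-1}$ is the only arc entering $X_i$. The set $Z=V\sm(X_i+x_i)$ is non-empty and every arc leaving it has head $x_i$. Hence $Z\subseteq W(x_i)$, and no vertex of $Z$ reaches $x_{i+1}$ in $D-x_i$. This contradicts (\ref{eq:reach}).
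\end{proof}

\begin{prop}\label{prop:many}
Let $n\geq 26(k+1)$ and let $R$ be a root. Then there are at least $n/(13k)$ low vertices $u$, each of which is a Henneberg vertex or has a set $A_u$ such that $(u,A_u)$ is $R$-safe. The sets can be chosen so that no vertex belongs to more than $k+2$ of them.
\end{prop}

\begin{proof}
Let $s$ be the number of vertices of $L$ which are free or Henneberg, and let $\lambda\leq s$ be the number with no child. At most $\lambda$ vertices have two or more children. The plain vertices fall into maximal parent--child paths. The child of the last vertex of such a path is not plain, so there are at most $2\lambda$ paths.

Cut each path into blocks of six vertices, with at most five left over. By Lemma \ref{lem:six} there are at most $s-\lambda$ blocks. Therefore
\[ |L|\leq 2\lambda+10\lambda+6(s-\lambda)\leq 12s. \]
Since $|L|\geq (n-2)/k-2\geq 12n/(13k)$, the result follows from Lemma \ref{lem:free}.
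\end{proof}

\subsection{Choosing Anchors}

When $l\leq k$ the root itself can serve as the anchor.

\begin{prop}\label{prop:split}
Let $l\leq k$ and $n>65k^3$, and suppose that $G$ has no Henneberg vertex. Then, for every low vertex $v$, $G$ is a split of a circuit with anchor $v$.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:many} with $R=\{v\}$. At most $(k+2)(2k+1)\leq 5k^2<n/(13k)$ of the sets $A_u$ meet $N(v)+v$. Choose $u$ for which $A_u$ does not, and let $H=G-u+\{av:a\in A_u\}$. Then $H$ is simple and $f_H(V-u)=l-1$.

Let $X\subsetneq V-u$ with $|X|\geq 2$. If $v\notin X$ then $f_H(X)=f_G(X)\geq l$. If $v\in X$ then $f_H(X)=f_G(X)-|A_u\cap X|\geq l$. Hence $H$ is a circuit.
\end{proof}

When $l>k$ a single vertex is not a root. Instead we look for a pair $(u,A)$ which is safe for many roots at once. Fix an orientation $D_0$ as in Lemma \ref{lem:orient}, for any root. For each $v\in V$ choose an in-neighbour $w_v$ in $D_0$ and let $R_v$ be the root $\{v,w_v\}$. The remainder of this section is valid for all $l$.

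\begin{lem}\label{lem:anchor}
Let $P\subseteq V$ and suppose that $(u,A)$ is $R_v$-safe for every $v\in P$. Suppose also that every vertex of $A$ has degree at most $\Delta$, and that $|P|>3k(\Delta+k)$. Then $G$ is an extension of a circuit, with new vertex $u$ and all anchors in $P$.
\end{lem}

\begin{proof}
Note that $u\notin P$. Let $A=\{a_1,\dots,a_j\}$, where $1\leq j\leq k$. We choose $v_1,\dots,v_j\in P$ in turn so that $H_t=G-u+\{a_1v_1,\dots,a_tv_t\}$ is simple and $f_{H_t}(X)\geq l$ for all $X\subsetneq V-u$ with $|X|\geq 2$. This holds for $t=0$. Since $f_{H_t}(V-u)=l-1+j-t$, the graph $H_j$ will be a circuit, as required.

Suppose that $H=H_{t-1}$ has been found, where $t\leq j$, and put $a=a_t$. Then $H$ is sparse. Call $X\subsetneq V-u$ \emph{blocking} if it contains $a$ and is critical in $H$. For such a set
\[ f_G(X)\leq l+|\{a_1,\dots,a_{t-1}\}\cap X|<l+|A\cap X|. \]
So $X$ contains no root $R_v$ with $v\in P$. For each $v\in P\cap X$ the arc $w_vv$ of $D_0$ therefore enters $X$. By Lemma \ref{lem:orient},
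\begin{equation}\label{eq:few}
|P\cap X|\leq f_G(X)+1\leq l+k\leq 3k.
\end{equation}

Suppose that two blocking sets share a vertex other than $a$. Their union is critical in $H$ by (\ref{eq:sub}). It is not $V-u$, by (\ref{eq:few}) and since $|P|>6k$. So the union is blocking.

For each neighbour $b$ of $a$ in $H$, let $X_b$ be the union of $\{a,b\}$ and all blocking sets containing $b$. Then $X_b$ is blocking or equals $\{a,b\}$, so $|P\cap X_b|\leq 3k$. Every blocking set contains a neighbour of $a$ in $H$, and hence lies in some $X_b$. As $1\leq d_H(a)\leq\Delta+k$, we can choose $v_t\in P$ outside all the sets $X_b$. Then $v_t$ is neither equal nor adjacent to $a$ in $H$, and lies in no blocking set. Thus $H_t=H+av_t$ has the required properties.
\end{proof}

\begin{prop}\label{prop:general}
Let $P\subseteq V$ with $|P|\geq M$. Let $S$ be the set of vertices $u$ such that either $u$ is a Henneberg vertex, or $G$ is an extension of a circuit with new vertex $u$ and all anchors in $P$. Then $|S|\geq n/(26k)$.
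\end{prop}

\begin{proof}
Put $\Delta=312k^3$. At most $2|E|/\Delta\leq 3kn/\Delta=n/(104k^2)$ vertices have degree greater than $\Delta$. Call $(u,v)$ \emph{good} if $u$ is low, $v\in P$, and either $u$ is a Henneberg vertex or there is an $R_v$-safe pair $(u,A)$ in which every vertex of $A$ has degree at most $\Delta$. By Proposition \ref{prop:many}, for each $v\in P$ the number of good pairs $(u,v)$ is at least
\[ \frac{n}{13k}-\frac{(k+2)n}{104k^2}\geq\frac{3n}{52k}. \]

Now fix a low vertex $u\notin S$. There are at most $4^k$ subsets $A$ of $N(u)$. By Lemma \ref{lem:anchor}, each of them makes $(u,v)$ good for at most $3k(\Delta+k)\leq 939k^4$ vertices $v$. Counting the good pairs in two ways gives
\[ \frac{3n}{52k}|P|\leq |S||P|+939k^44^kn. \]
Since $|P|\geq M>52\cdot 939k^54^k$, we obtain $|S|\geq 2n/(52k)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:adm}}

\begin{proof}[Proof of Theorem \ref{thm:adm}]
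The first part is Proposition \ref{prop:general} with $P=V$. The second follows from Proposition \ref{prop:split}, because a Henneberg $2$ move is a split.
\end{proof}

\section{Joining Circuits}\label{sec:join}

We now turn to the forward direction, beginning with an exact condition for an extension to preserve circuits.

\begin{lem}\label{lem:ext}
Let $G=(V,E)$ be an extension of a circuit $G_0$.
\begin{enumerate}
\item $G$ is a circuit if and only if $G-v$ is sparse for every anchor $v$.
\item If the extension is a Henneberg move then $G$ is a circuit.
\end{enumerate}
\end{lem}

\begin{proof}
The condition in 1 is clearly necessary. Let $u$ be the new vertex. We have $f_G(V)=l-1$. The graph $G-u$ is $G_0$ with at least one edge deleted, so it is sparse. Sets of size two satisfy $f\geq 2k-1\geq l$. It is therefore enough to consider $X\subsetneq V$ with $u\in X$ and $|X|\geq 3$.

Let $X'=X-u$ and let $c$ be the number of deleted edges with both ends in $X'$. Then
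\[ f_G(X)=f_{G_0}(X')+c+k-|N(u)\cap X'|. \]
As $f_{G_0}(X')\geq l$, it suffices to show that $|N(u)\cap X'|\leq k+c$.

In 1 we may assume that $X$ contains every anchor. Then $c$ is the number of vertices $a_i$ in $X'$, and $u$ has only $k$ other neighbours. In 2, the $j$ deleted edges have at most $j+c$ ends in $X'$, and $u$ has only $k-j$ other neighbours.
\end{proof}

\begin{lem}\label{lem:join}
A join of circuits is a circuit.
\end{lem}

\begin{proof}
Let $G$ be a join of circuits $G_0,\dots,G_j$. For each anchor $v_i$, the graph $G-v_i$ is $G_i$ with at least one edge deleted, so it is sparse. Now apply Lemma \ref{lem:ext}.
\end{proof}

For the last lemma of this section let $l=k$. A \emph{multicircuit} is a multigraph with $f(V)=k-1$ and $f(X)\geq k$ for all non-empty $X\subsetneq V$. The simple multicircuits are the circuits, and a multicircuit with at least two vertices has no loops.

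\begin{lem}\label{lem:clique}
Let $G$ be obtained from a loopless multigraph $H$ by a vertex-to-$K_{2k}$ move. Then $G$ is a multicircuit if and only if $H$ is a multicircuit.
\end{lem}

\begin{proof}
Let $x$ be replaced by the clique on $Q$. For $Y\subseteq V(H)-x$ we have $f_G(Y)=f_H(Y)$ and $f_G(Y\cup Q)=f_H(Y+x)$. So if $G$ is a multicircuit then so is $H$.

Conversely let $H$ be a multicircuit, and let $Y\cup T\subsetneq V(G)$ with $\emptyset\neq T\subseteq Q$. Then
\[ f_G(Y\cup T)\geq f_H(Y+x)+f_G(T)-k. \]
Here $f_G(T)\geq k$, with equality only if $|T|\in\{1,2k\}$. Thus $f_G(Y\cup T)\geq k$, except possibly when $Y+x=V(H)$ and $|T|=1$. In that case some edge at $x$ was reattached outside $T$, so the displayed inequality is strict and the conclusion still holds.
\end{proof}

\section{Recursive Constructions of Circuits}\label{sec:rec}

\subsection{Proof of Theorem \ref{thm:main}}

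\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:ext} and \ref{lem:join} show that $(2)$ and $(3)$ each imply $(1)$. For the converse we use induction on $n=|V|$. Let $G$ be a circuit with $n>N$. By Theorem \ref{thm:adm}, $G$ is an extension of a smaller circuit, and this extension can be taken to be a split if $l\leq k$. Deleting any vertex of $G$ leaves a sparse graph, so $(3)$ follows.

To prove $(2)$ we may assume that $G$ has no Henneberg vertex. Suppose first that $l\leq k$. By Proposition \ref{prop:split}, $G$ is a split of a circuit $G_1$. The new vertex $v$ of this split is low. By the same proposition, $G$ is a split of a circuit $G_0$ with anchor $v$. So $G$ is a binary join of $G_0$ and $G_1$.

Now suppose that $l>k$ and let $P$ be the set of admissible vertices. Theorem \ref{thm:adm} gives $|P|\geq n/(26k)\geq M$. By Proposition \ref{prop:general}, $G$ is an extension of a circuit $G_0$ with anchors $v_1,\dots,v_j\in P$. Each $v_i$ is the new vertex of an extension taking a circuit $G_i$ to $G$. So $G$ is a join of $G_0,\dots,G_j$.

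In both cases the graphs being joined have $n-1$ vertices, and the induction is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kk}}

From now on $l=k$. In a multigraph, a \emph{pinching} subdivides $j$ edges, where $1\leq j\leq k-1$, identifies the subdividing vertices to a new vertex $u$, and adds $k-j$ edges from $u$ to old vertices.

\begin{thm}[{\cite[Theorem 1.10]{FS}}]\label{thm:fs}
A multigraph has $k$ edge-disjoint spanning trees after the deletion of any one edge if and only if it can be built from a single vertex by edge additions and pinchings.
\end{thm}

By the theorem of Nash-Williams \cite{NW}, the multicircuits are the multigraphs with this property and $k(|V|-1)+1$ edges. A pinching adds one vertex and $k$ edges, so a construction of a multicircuit uses just one edge addition, necessarily as its first step. Hence every multicircuit with at least two vertices is obtained by pinchings, through loopless multicircuits, from the multigraph $\Theta$ consisting of $k+1$ parallel edges.

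\begin{proof}[Proof of Theorem \ref{thm:kk}]
The graph $B_k$ is obtained from $\Theta$ by a vertex-to-$K_{2k}$ move. So Lemmas \ref{lem:ext} and \ref{lem:clique} show that every graph generated is a circuit.

For the converse, to \emph{shield} an edge $e$ at its end $a$ is to add a copy of $K_{2k}$ consisting of $a$ and $2k-1$ new vertices, and to move that end of $e$ to one of the new vertices. When $d(a)\geq 2$ this is a vertex-to-$K_{2k}$ move. For a loopless multicircuit $H$, let $\widehat H$ be the simple graph obtained by shielding every edge of $H$ at both ends. Vertex-to-$K_{2k}$ moves preserve simplicity. Hence a sequence of inverse moves which ends at a simple graph passes only through simple graphs.

We show by induction that every $\widehat H$ can be generated. To get $\widehat\Theta$ from $B_k$, shield the $k+1$ edges outside the original copy of $K_{2k}$ at both ends, and then contract that copy.

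Suppose that $H'$ is obtained from $H$ by pinching $e_1,\dots,e_j$ and joining the new vertex $u$ to $c_1,\dots,c_{k-j}$, which need not be distinct. Starting from $\widehat H$, proceed as follows.
\begin{enumerate}
\item At each vertex $c\in\{c_1,\dots,c_{k-j}\}$ apply any vertex-to-$K_{2k}$ move, and call the resulting clique $Q_c$.
\item The shielded copies of $e_1,\dots,e_j$ are disjoint and avoid the cliques $Q_c$. Apply a Henneberg move which deletes them. Take the other $k-j$ neighbours of $u$ to be distinct vertices $q_i\in Q_{c_i}$.
\item Shield each edge $uq_i$ at $q_i$, and shield each of the $k+j$ edges created in step 2 at $u$.
\item Contract each $Q_c$.
\end{enumerate}
The result is $\widehat{H'}$, which completes the induction. Finally, a circuit $G$ is obtained from $\widehat G$ by $K_{2k}$-contractions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:22}}

\begin{proof}[Proof of Theorem \ref{thm:22}]
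By Lemma \ref{lem:ext} and induction, it suffices to show that a circuit $G\neq K_5\sm e$ is a split, with $j=1$, of a circuit. By Theorem \ref{thm:fs} there is a node $u$ with neighbours $x,y$ such that $H+xy$ is a multicircuit, where $H=G-u$. If $xy\notin E$ we are done, so assume that $xy\in E$.

In this proof we also regard single vertices as critical. By (\ref{eq:sub}), two intersecting critical sets of $H$ have a critical union, and there is no edge between their differences. No critical proper subset of $V(H)$ contains both $x$ and $y$.

Let $X$ be the union of the critical sets of $H$ containing $x$ but not $y$, and define $Y$ symmetrically. Both sets are critical. They are disjoint, because the edge $xy$ joins $X\sm Y$ to $Y\sm X$. Hence $f(X\cup Y)=4-d(X,Y)$, and so $d(X,Y)\leq 2$.

If some $v\in V(H)\sm X$ is not adjacent to $x$ then $H+xv$ is a circuit, and $G$ is a split of it with anchor $v$. So we may assume that $x$ is adjacent to all of $V(H)\sm X$, and likewise that $y$ is adjacent to all of $V(H)\sm Y$. Then $|X|,|Y|\leq 2$. A set of size two is not critical, so $X=\{x\}$ and $Y=\{y\}$.

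The edges of $H$ meeting $\{x,y\}$ now number $2|V(H)|-3$, and hence $H$ has exactly one further edge $pq$. The set $\{x,y,p,q\}$ is critical, so it equals $V(H)$. This gives $G=K_5\sm e$, a contradiction.
\end{proof}

\section{Concluding Remarks}

The bound $2k$ on the degree of the new vertex cannot be lowered in general, since every connected $2k$-regular graph is a circuit in $M^*(k,1)$. We have not tried to optimise $M$ and $N$, and we do not list the base graphs of Theorem \ref{thm:main}. We also do not know whether splits and binary joins suffice for all $l>k$.

The strongest statement one could hope for is a construction from finitely many base graphs by finitely many local moves, each of which acts on a single graph, always preserves circuits, and increases the number of vertices. We have neither proved nor disproved this. Each of our constructions gives up one of these three requirements: the joins in Theorem \ref{thm:main}$(2)$ use more than one graph, the extensions in Theorem \ref{thm:main}$(3)$ carry a sparsity condition, and the contractions in Theorem \ref{thm:kk} remove vertices. The case $k=l=3$ seems the natural place to start.

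\end{document}
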